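\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Equifocal Submanifolds and Polar Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every complete immersed equifocal submanifold of a simply connected complete Riemannian manifold covers a regular leaf of a polar foliation. Of the focal data only the first focal distance has to be constant. For an arbitrary complete ambient space we show that a complete submanifold with flat normal bundle and sections gives rise to a polar foliation if and only if distinct sections do not meet in regular values of the normal exponential map. This removes equifocality, closedness, embeddedness and finite normal holonomy from the hypotheses of a theorem of T\"oben.
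\end{abstract}
\maketitle

\section{Introduction}
The parallel and focal manifolds of a complete isoparametric submanifold partition Euclidean space (Terng \cite{terng}). The same is true for equifocal submanifolds with flat sections in simply connected compact symmetric spaces (Terng and Thorbergsson \cite{tt}). T\"oben \cite{toeben} obtained such a partition in an arbitrary ambient space, under additional global hypotheses on the submanifold. We show that in a simply connected space none of these hypotheses is needed, and that in general a single one of them implies the conclusion, and even equifocality itself.

Let $N$ be a complete connected Riemannian manifold. Let $\varphi:M\to N$ be an isometric immersion of a complete connected manifold of dimension $d\ge1$ and codimension $k\geq 1$, with normal exponential map $\eta:\nu M\to N$. Throughout the paper we assume:
\begin{enumerate}
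\item $\nu M$ is flat;
\item $M$ \emph{has sections}: every normal space $\nu_xM$ is tangent to a complete totally geodesic immersed $k$-dimensional submanifold, the \emph{section} through $x$.
\end{enumerate}
Both conditions are automatic for hypersurfaces. For $v\in\nu_xM$ let $v'$ be its local parallel extension, and let $M_v$ be the set of endpoints of all normal parallel translates of $v$. As in \cite{toeben}, $v$ is a \emph{focal normal of horizontal type} if $\eta\circ v'$ is not an immersion at $x$. The submanifold is \emph{equifocal} if every map $\eta\circ v'$ has constant rank. For a unit normal $v$ the \emph{first focal distance} $\tau(v)\in(0,\infty]$ is the least $t>0$ for which $tv$ is a focal normal of horizontal type.

\begin{dfn}[\cite{molino,alex}]
Let $\F$ be a partition of $N$ into connected injectively immersed submanifolds, the \emph{leaves}, and let $\Xi(\F)$ be the module of smooth vector fields tangent to the leaves. Then $\F$ is a \emph{singular Riemannian foliation} if $\Xi(\F)$ spans all tangent spaces of the leaves and every geodesic orthogonal to one leaf is orthogonal to all leaves it meets. Leaves of maximal dimension are \emph{regular}. We call $\F$ \emph{polar} if the regular leaves have sections and these meet all leaves, always orthogonally. We say that $M$ \emph{gives rise to a polar foliation} if the sets $M_v$ are the leaves of a polar foliation and $\varphi$ is a covering onto a regular leaf.
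\end{dfn}

The following is due to Alexandrino \cite{alex}; see also \cite[Proposition 4.2, Theorem 4.3]{toeben}.

\begin{thm}\label{converse}
A regular leaf $L$ of a polar foliation of a complete manifold has flat normal bundle and is equifocal, and the leaves are exactly the sets $L_v$.
\end{thm}

In the other direction, the main theorem of \cite{toeben} states that $M$ gives rise to a polar foliation if it is equifocal, closed and embedded, has finite normal holonomy, and satisfies condition (i) of Theorem B below. Another proof, again for closed embedded equifocal submanifolds and with a uniqueness assumption on the sections, is in \cite{alexconj}; see the survey \cite[Section 4.1]{abt}. These are the strongest earlier results for general $N$ that we know of. We prove:

\begin{thmA}
If $N$ is simply connected, the following are equivalent.
\begin{enumerate}
\item[(a)] The first focal distance is constant along parallel unit normal fields.
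\item[(b)] $M$ is equifocal.
\item[(c)] $M$ gives rise to a polar foliation.
\end{enumerate}
In this case all $M_v$ are closed and embedded, and $\nu M$ has trivial holonomy.
\end{thmA}

\begin{thmB}
For arbitrary $N$ the following are equivalent.
\begin{enumerate}
\item[(i)] Any two sections through a regular value of $\eta$ coincide.
\item[(ii)] Any two of the sets $M_v$ are equal or disjoint.
\item[(iii)] $M$ gives rise to a polar foliation.
\end{enumerate}
\end{thmB}

Condition (a) says nothing about multiplicities or later focal points, and Theorem B has no hypothesis on focal points at all. The last sentence of Theorem A is known once a polar foliation is given \cite{at,lytchak}; here it comes out of the construction. Together the theorems describe all equifocal submanifolds.

\begin{corC}
If $M$ is equifocal, a lift of $M$ to the universal cover $\tilde N$ gives rise to a polar foliation $\tilde\F$ of $\tilde N$. Moreover, $M$ gives rise to a polar foliation of $N$ if and only if the deck transformations permute the leaves of $\tilde\F$.
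\end{corC}

\begin{ex}
A small circle in a flat $2$-torus is equifocal but violates (ii) \cite[Example 1.2]{toeben}, so Theorem A needs simple connectivity. An irrational line in that torus is not closed, and the core circle in the mapping torus of an irrational rotation of $\RR^2$ has infinite normal holonomy; Theorem B covers both. In the unit sphere $\cot\tau(v)$ is the largest principal curvature in direction $v$. So by Theorem A a complete oriented hypersurface of the sphere is isoparametric as soon as its largest and its smallest principal curvature are constant.
\end{ex}

Completeness, (1) and (2) hold for every regular leaf of a polar foliation, so the two theorems characterize these leaves. We do not treat singular Riemannian foliations without sections.

In section 2 we develop all sections on one model $\Sigma$ and show that the focal points cut $\Sigma$ into chambers. In section 3 we build a covering space of $N$ from $M$ and a closed chamber, by induction on the codimension, and obtain Theorem A. In section 4 we derive equifocality from (i) or (ii) and prove Theorem B and Corollary C.

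\section{Focal Points in a Section}
\subsection{Developing the Sections}
Let $\tilde M$ be the universal cover of $M$; we also write $\varphi$ for the induced immersion. Fix $x_0\in\tilde M$, and let $(\Sigma,o)$ be the universal cover of the section through $x_0$. The local form of the next lemma is due to Heintze, Liu and Olmos \cite[Propositions 2.2, 2.3]{hlo}. For a given polar foliation the map $\psi$ appears in \cite[Section 4.2]{toeben}.

\begin{lemma}\label{develop}
There is a smooth map $\psi:\tilde M\times\Sigma\to N$ with these properties.
\begin{enumerate}
\item Each $\psi^x=\psi(x,\cdot)$ is a totally geodesic isometric immersion with $\psi^x(o)=\varphi(x)$.
\item For $w\in T_o\Sigma$, the field $x\mapsto d\psi^x(w)$ is a parallel normal field.
\item $d\psi(X,0)\perp d\psi(0,w)$ at every point, for all $X$ and $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c:[0,1]\to\Sigma$ be a smooth curve from $o$, let $(e_i)$ be a parallel orthonormal frame along $c$, and write $\dot c=\sum a_ie_i$. Extend the $e_i(0)$ to parallel normal fields $E_i(\cdot,0)$ on $\tilde M$. For each $x$ solve
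$$f(x,0)=\varphi(x),\qquad \partial_tf=\textstyle\sum a_iE_i,\qquad \nabla_tE_i=0 .$$
The solution exists on $[0,1]$ and runs in the section through $x$, whose tangent space is spanned by the $E_i$. For $X\in T_x\tilde M$ put $J=df(X)$. Then
$$\partial_t\ip{J}{E_j}=\textstyle\sum_i a_i\ip{\nabla_XE_i}{E_j},\qquad
\partial_t\ip{\nabla_XE_i}{E_j}=\ip{R(E_i,E_j)\partial_tf}{J}.$$
As $R(E_i,E_j)\partial_tf$ is tangent to the section, this is a homogeneous linear system for the functions $\ip{J}{E_j}$ and $\ip{\nabla_XE_i}{E_j}$. They vanish at $t=0$, hence for all $t$.

Now let $c$ depend smoothly on a parameter $\lambda$. Then $\partial_\lambda f=\sum b_iE_i$, the vectors $\nabla_\lambda E_i$ are tangent to the section, and
$$Xb_i=\ip{\nabla_\lambda J}{E_i}+\ip{\partial_\lambda f}{\nabla_XE_i}=-\ip{J}{\nabla_\lambda E_i}=0 .$$
So the $b_i$ can be computed at $x_0$, which gives $\partial_\lambda c=\sum b_ie_i$. Since $\Sigma$ is simply connected, $\psi(x,c(1)):=f(x,1)$ is well defined and smooth, and $d\psi^x(e_i(1))=E_i(x,1)$. The three properties follow.
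\end{proof}

We write $\psi_s=\psi(\cdot,s)$, $\xi_w(x)=d\psi^x(w)$ for $w\in T\Sigma$, and $J_X(s)=d\psi_s(X)$ for $X\in T_x\tilde M$. If $w\in T_o\Sigma$ and $s=\exp_ow$, then $\psi_s=\eta\circ\xi_w$. So the sets $M_v$ are the images of the maps $\psi_s$.

Along every geodesic of $\Sigma$ the field $J_X$ is a Jacobi field. Both $J_X$ and $\nabla_wJ_X=\nabla_X\xi_w$ are orthogonal to the section. For commuting fields $X,Y$ on $\tilde M$ we have $\ip{\nabla_X\xi_w}{J_Y}=-\ip{\xi_w}{\nabla_XJ_Y}$, which is symmetric in $X,Y$. Thus
\begin{equation}\label{sym}
\ip{\nabla_wJ_X}{J_Y}=\ip{J_X}{\nabla_wJ_Y}.
\end{equation}
Suppose $J_Y(s)=0$, and extend $w\in T_s\Sigma$ so that $\nabla w=0$ at $s$. Then $\nabla_{w'}\nabla_wJ_Y=R(\xi_{w'},J_Y)\xi_w=0$ at $s$. Differentiating \eqref{sym} gives
\begin{equation}\label{sym2}
\ip{\nabla_wJ_X}{\nabla_{w'}J_Y}=\ip{\nabla_{w'}J_X}{\nabla_wJ_Y}\qquad(w,w'\in T_s\Sigma,\ J_Y(s)=0).
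\end{equation}
Call $u\in T_s\Sigma$ \emph{radial} if $\exp_su=o$. Since $|J_X(o)|=|X|$, the Jacobi equation yields for radial $u$
\begin{equation}\label{est}
|X|\le c_0\big(|J_X(s)|+|\nabla_uJ_X|\big).
\end{equation}
Here $c_0$ depends only on $|u|$ and on a curvature bound on the ball of radius $|u|$ about $\psi(x,s)$. For fixed $u$ it is therefore uniform as long as $\psi(x,s)$ stays in a compact set. This estimate will replace properness of $\varphi$.

\subsection{Walls and Chambers}
At a point $(x,s)$ let $K$ and $I$ be the kernel and the image of $d\psi_s$. Let $W$ be the orthogonal complement of the image $I\oplus d\psi^x(T_s\Sigma)$ of $d\psi$. The \emph{multiplicity} is $m(x,s)=\dim K=\dim W$. By \eqref{sym} we have linear maps
$$L_w:K\to W,\qquad L_wX=\nabla_wJ_X\qquad (w\in T_s\Sigma),$$
and by \eqref{est} $L_u$ is an isomorphism for radial $u$.

\begin{lemma}\label{walls}
Let $m=m(x,s)$. There are nonzero linear forms $\alpha_1,\dots,\alpha_m$ on $T_s\Sigma$ such that $L_w$ is singular exactly if some $\alpha_j(w)$ vanishes, and such that
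$$m(x,\exp_sw)=\#\{j\mid\alpha_j(w)=0\}\qquad\text{for small }w.$$
Each $\ker\alpha_j$ is tangent to a closed, connected, embedded, totally geodesic hypersurface of $\Sigma$, a \emph{wall}, on which $m(x,\cdot)>0$.
\end{lemma}
\begin{proof}
Fix a radial $u$ and put $S_w=L_wL_u^{-1}$. By \eqref{sym2}, $S_{w'}^*S_w=S_w^*S_{w'}$. Since $S_u=\id$, the $S_w$ are symmetric and commute. Hence there are bases $X_j$ of $K$ and $b_j$ of $W$ with $L_wX_j=\alpha_j(w)b_j$ and $\alpha_j(u)=1$. With $p=\psi(x,s)$ we have
\begin{equation}\label{zero}
J_X(\exp_sw)=(d\exp_p)_{\xi_w(x)}(\nabla_wJ_X)\qquad (X\in K).
\end{equation}
So $J_{X_j}(\exp_sw)=\alpha_j(w)\beta_j(w)$, where $\beta_j$ is continuous and $\beta_j(0)=b_j$. Let $Y$ run through a basis of a complement of $K$. For small $w$ the vectors $\beta_j(w)$ and $J_Y(\exp_sw)$ are linearly independent, which gives the formula for the multiplicity.

By \eqref{zero}, near any of its zeros $s'$ the field $J_{X_j}$ vanishes exactly on $\exp_{s'}(\ker\nabla J_{X_j})$. So the components of its zero set are closed, embedded and totally geodesic. The component through $s$ is the required wall.
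\end{proof}

The \emph{chamber} $C_x$ is the component of $\{s\mid m(x,s)=0\}$ containing $o$.

\begin{lemma}\label{chamber}
Let $s\in\bar C_x$.
\begin{enumerate}
\item There are a component $\Delta$ of $T_s\Sigma\setminus\bigcup\ker\alpha_j$ and $r>0$, smaller than the injectivity radius at $s$, such that $\exp_s$ maps $\Delta\cap B_r(0)$ onto $C_x\cap B_r(s)$, and $\bar\Delta\cap B_r(0)$ onto $\bar C_x\cap B_r(s)$.
\item There is a radial vector $u\in\Delta$.
\end{enumerate}
If $\tau$ is constant along parallel unit normal fields, then $C_x$ does not depend on $x$.
\end{lemma}
\begin{proof}
Since $\Sigma$ is simply connected, each wall separates it into two sides, and $C_x$ lies on one of them. With Lemma \ref{walls} this gives (1).

So $\bar C_x$ is closed, connected and locally an intersection of half-balls with totally geodesic boundary, hence locally convex. A shortest path in $\bar C_x$ from $o$ to $s$ is therefore a geodesic of $\Sigma$. If it met a wall at an interior time, it would be tangent to the wall and so contained in it. This is impossible because $o$ lies on no wall. Thus the geodesic runs in $C_x$, except possibly at $s$. This proves (2), and it shows that
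$$C_x=\{\exp_otw\mid w\in T_o\Sigma,\ |w|=1,\ 0\le t<\tau(\xi_w(x))\}.\qedhere$$
\end{proof}

\section{Submanifolds with Parallel Chambers}
\subsection{The Space $N'$}
In this section we assume that $C_x=C$ for all $x$.

Let $\Gamma$ be the group of diffeomorphisms $h$ of $\tilde M$ with $\psi^{h(x)}=\psi^x$ for all $x$. Its elements are isometries preserving the immersion $\varphi$, so it acts freely and properly discontinuously. From now on we regard $\psi$ as a map on $\bar M\times\Sigma$, where $\bar M=\tilde M/\Gamma$. This quotient is \emph{minimal}: if $\psi$ descends along a covering $\bar M\to M'$, then the deck group of $\tilde M\to M'$ lies in $\Gamma$, so $\bar M=M'$.

Let $N'$ be the quotient space of $\bar M\times\bar C$ in which $(x,s)$ and $(y,s)$ are identified whenever $x$ and $y$ lie in the same component of a fibre of $\psi_s$. The map $\psi$ and the second projection induce continuous maps $\pi:N'\to N$ and $\sigma:N'\to\bar C$.

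\begin{prop}\label{covering}
$N'$ is a connected manifold and $\pi$ is a covering. If $N$ is simply connected, then $\psi:\bar M\times\bar C\to N$ is onto, each of its fibres is connected and lies in a single $\bar M\times\{s\}$, and $\psi_o$ is a closed embedding.
\end{prop}

We prove this in 3.2 and 3.3 by induction on $k$. If $k\geq2$, we assume it for all submanifolds of codimension $k-1$ in all ambient spaces.

\subsection{Focal Leaves and Focal Manifolds}
Fix $s\in\bar C$, and take $\Delta$, $r$ and $u$ from Lemma \ref{chamber}. As $\Delta$ is the open tangent cone of $C$ at $s$, the same data serve for all $x$.

Let $U\subset\bar M$ be the open set where $\psi_s$ has its largest rank $d-m$. A \emph{focal leaf} $F$ is a component of a fibre of $\psi_s|U$, say over $p$. By the rank theorem $\psi_s$ maps a neighborhood of each $y\in F$ submersively onto a submanifold $P$. The germ of $P$ at $p$ is locally constant along $F$, hence constant. For all $y\in F$ we have
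$$T_pP=I,\qquad V:=\nu_pP=d\psi^y(T_s\Sigma)\oplus W .$$
Let $A$ be the shape operator of $P$. Since $\xi_w$ is normal to $P$,
\begin{equation}\label{shape}
\nabla_wJ_X+A_{\xi_w}J_X(s)\in W\qquad (X\in T_y\bar M,\ w\in T_s\Sigma).
\end{equation}
Call $X$ \emph{horizontal} if $\nabla_uJ_X\in I$. Since $L_u$ is an isomorphism, each $v\in I$ has a unique horizontal lift $X$ with $J_X(s)=v$. By \eqref{est} and \eqref{shape} it satisfies
\begin{equation}\label{lift}
|X|\le c_0\big(1+|A_{\xi_u}|\big)|v| .
\end{equation}

The next lemma extends \cite[Lemma 3.15]{toeben}, where $F$ is compact from the start. Its first step is modeled on the completeness of curvature surfaces \cite{reck}.

\begin{lemma}\label{slice}
The map $\xi_u:F\to V$ is a covering onto a compact submanifold $F_0$. The map $\theta:F\times\bar\Delta\to V$, $\theta(y,w)=\xi_w(y)$, descends to $F_0\times\bar\Delta$. The descended map is onto, and each of its fibres is connected and lies in a single $F_0\times\{w\}$.
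\end{lemma}
\begin{proof}
If $m=0$, then $F$ is a point and $\Delta=T_s\Sigma$, and there is nothing to prove. Let $m\ge1$. The derivative of $\xi_w|F$ is $L_w$. So $\xi_u$ immerses $F$ into the sphere $\Sph\subset V$ of radius $|u|$, with tangent spaces $W$, and the $\xi_w$ span its normal bundle in $V$ and are parallel.

We claim that the metric induced on $F$ by $\xi_u$ is complete. A path $y:[0,1)\to F$ of finite length for this metric has finite length in $\bar M$ by \eqref{est}. So it converges to some $y_1\in\bar M$. For $v\in T_pP$ the horizontal lifts of $v$ at the points $y(t)$ are bounded by \eqref{lift}. A subsequence converges to a vector at $y_1$ which $d\psi_s$ maps to $v$. Hence $\psi_s$ has rank at least $d-m$ at $y_1$. So $y_1\in U$, and then $y_1\in F$.

If $k=1$, then $F$ covers $F_0=\Sph$ and $\bar\Delta=[0,\infty)u$, and the lemma follows. If $k\ge2$, then $\Sph$ is simply connected, and $F\to\Sph$ is a complete immersion of codimension $k-1$ with flat normal bundle and sections. Its map from Lemma \ref{develop} is $(y,w)\mapsto\xi_w(y)$, where $w$ runs through the sphere of radius $|u|$ in $T_s\Sigma$ (its universal cover if $k=2$), with base point $u$. The multiplicity at $(y,w)$ is $\dim\ker L_w$. By Lemmas \ref{walls} and \ref{chamber} the chamber of $y$ is thus $\{w\in\Delta\mid |w|=|u|\}$, which does not depend on $y$. The induction hypothesis now gives the assertions for $|w|=|u|$. They extend to $\bar\Delta$ by homogeneity, the fibre over $0$ being $F_0\times\{0\}$.
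\end{proof}

\begin{lemma}\label{bound}
$P$ has no focal point at distance less than $r$ along any normal geodesic from $p$. If $\kappa$ bounds the absolute value of the sectional curvature on $B_r(p)$, then
$$|A_\zeta|\le(1/r+\kappa r)\,|\zeta|\qquad(\zeta\in V).$$
Moreover $U=\bar M$.
\end{lemma}
\begin{proof}
Let $\zeta=\xi_w(y)$ with $y\in F$ and $w\in\Delta$, $|w|=1$. By \eqref{shape} the fields $J_X$ are $P$-Jacobi fields along $\exp t\zeta$. So are the Jacobi fields tangent to the section that vanish at $t=0$. For $0<t<r$ we have $\exp_stw\in C$, and this point is not conjugate to $s$ in $\Sigma$. Hence the values of these fields at time $t$ span the tangent space of $N$, and $\exp t\zeta$ is not focal. The index form of $P$ along $\exp t\zeta$, $0\le t\le r$, is therefore positive semidefinite.

By Lemma \ref{slice} such $\zeta$ are dense in the unit sphere of $V$. So the index form is positive semidefinite for every unit $\zeta$, which is the first assertion. Evaluate it on $(1-t/r)v(t)$, with $v(t)$ the parallel translate of a unit vector $v\in T_pP$. This gives $\ip{A_\zeta v}{v}\le 1/r+\kappa r$, and the same holds for $-\zeta$.

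Let $y_i\in U$ converge to $y$. After passing to a subsequence, the spaces $I$ at $y_i$ converge to a space of dimension $d-m$. By the bound on $A$ and \eqref{lift}, horizontal lifts of their unit vectors are bounded. So the limit space lies in the image of $d\psi_s$ at $y$, and $y\in U$. Thus $U$ is closed as well as open.
\end{proof}

We use the following classical fact \cite{reinhart,hermann,escobales}. Suppose a foliation of a complete manifold with bundle-like metric has closed leaves with trivial holonomy. Then its leaf space is a complete Riemannian manifold, the projection is a Riemannian submersion, and paths in the leaf space have horizontal lifts.

\begin{lemma}\label{tube}
The space $Q$ of focal leaves is a complete Riemannian manifold, which $\psi_s$ immerses isometrically into $N$. The map
$$\Theta:\bar M\times\bar\Delta\to\nu Q,\qquad\Theta(x,w)=\xi_w(x),$$
is proper and onto, and each of its fibres is connected and lies in a single $\bar M\times\{w\}$. Over a small ball $P\subset Q$ there are trivializations $\bar M|_P\cong P\times F$ and $\nu P\cong P\times V$ in which $\Theta=\id\times\theta$.
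\end{lemma}
\begin{proof}
Give $\bar M$ the auxiliary metric $\|X\|^2=|J_X(s)|^2+|(\nabla_uJ_X)^W|^2$. A path of finite length for this metric is mapped by $\psi_s$ into a compact set. By \eqref{est}, \eqref{shape} and Lemma \ref{bound} it then has finite length for the original metric. So the auxiliary metric is complete. It makes the local maps $\psi_s:\bar M\to P$ Riemannian submersions, with the horizontal vectors defined above. The focal leaves are closed. They have trivial holonomy, because these submersions agree on overlaps and have the same target germ along a leaf. The fact just quoted gives the first assertion.

Let $X$ be horizontal and $Y\in K$. By \eqref{sym2}, $\ip{\nabla_wJ_X}{L_uY}=\ip{\nabla_uJ_X}{L_wY}=0$. Hence $\nabla_X\xi_w\in I$, that is, every $\xi_w$ is parallel in $\nu Q$ along horizontal curves. Horizontal lifting and normal parallel translation along the radial geodesics of a ball $P$ thus give trivializations with $\Theta=\id\times\theta$.

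By Lemma \ref{slice} the set $\xi_u(\bar M)\subset\nu Q$ is a submanifold, locally of the form $P\times F_0$, and $\xi_u$ is a covering onto it. All $\xi_w$, $w\in T_s\Sigma$, descend along this covering, since $\Delta$ spans $T_s\Sigma$. So does $\psi$, because $\psi(x,\exp_sw)=\exp\xi_w(x)$. By minimality of $\bar M$ the covering is a diffeomorphism. Hence $F=F_0$ is compact, and the remaining assertions follow from Lemma \ref{slice}.
\end{proof}

\subsection{The Covering}
\begin{proof}[Proof of Proposition \ref{covering}]
Fix $s\in\bar C$ and keep the notation of 3.2. By Lemma \ref{bound} the normal exponential map $\eta_Q$ is a local diffeomorphism on $\nu^rQ=\{\zeta\in\nu Q\mid|\zeta|<r\}$. For $w\in\bar\Delta$ with $|w|<r$ we have
$$\psi_{\exp_sw}=\eta_Q\circ\Theta(\cdot,w).$$
Since $\eta_Q$ has discrete fibres on $\nu^rQ$ and $\Theta$ has connected fibres, the fibres of $\Theta(\cdot,w)$ are exactly the components of the fibres of $\psi_{\exp_sw}$. Being proper and onto, $\Theta$ is a quotient map. It therefore induces a homeomorphism
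\begin{equation}\label{chart}
\sigma^{-1}(B_r(s))\cong\nu^rQ,
\end{equation}
under which $\pi=\eta_Q$ and $d(\sigma(\zeta),s)=|\zeta|$. So $\pi$ is a local homeomorphism. Two points of $N'$ are either separated by $\sigma$ or lie in one chart \eqref{chart}; hence $N'$ is Hausdorff. It is clearly connected. We give $N'$ the smooth structure and the metric for which $\pi$ is a local isometry. It remains to show that $N'$ is complete, for then $\pi$ is a covering.

By the Gauss lemma $|\zeta|$ changes at most at unit rate along unit speed curves in $\nu^rQ$. Applying this with $s=\sigma(c(t_0))$, we get for every smooth curve $c$ in $N'$
$$\limsup_{t\to t_0}\frac{d(\sigma(c(t)),\sigma(c(t_0)))}{|t-t_0|}\le|\dot c(t_0)| .$$
So $\sigma$ does not increase lengths.

Let $c:[0,l)\to N'$ be a unit speed geodesic with $l<\infty$. As $t\to l$, the point $\sigma(c(t))$ converges to some $s\in\bar C$ and $\pi(c(t))$ to some $q\in N$. In the chart \eqref{chart} for this $s$ we eventually have $c(t)=\zeta(t)$ with $|\zeta(t)|\to0$. Let $z(t)\in Q$ be the footpoint. Then $d\pi(\dot c)$ is the value at time $1$ of the Jacobi field along the geodesic in direction $\zeta$ with initial value $\dot z$ and initial derivative $-A_\zeta\dot z+\nabla^\perp_t\zeta$. These geodesic segments shrink to $q$, and $|A_\zeta|\to0$ by Lemma \ref{bound}. Hence $|\dot z|\le2|\dot c|$ for $t$ near $l$. Since $Q$ is complete, $z(t)$ converges, and so does $c(t)$. Thus $N'$ is complete.

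If $N$ is simply connected, $\pi$ is a diffeomorphism. The last assertions follow from the definition of $N'$ and from \eqref{chart} for $s=o$, where $Q=\bar M$.
\end{proof}

\subsection{The Polar Foliation}
\begin{proof}[Proof of Theorem A]
Clearly (b) implies (a), and (c) implies (b) by Theorem \ref{converse}. Assume (a). By Lemma \ref{chamber} and Proposition \ref{covering} we may identify $N$ with $N'$. Let $\F$ be the partition into the sets
$$Q_s=\sigma^{-1}(s)=\psi_s(\bar M),\qquad s\in\bar C .$$
By \eqref{chart} they are closed, connected, embedded submanifolds, with tangent space $I$ at $\psi(x,s)$. Those with $s\in C$ have dimension $d$, and the others have smaller dimension.

In the trivialization $\nu P\cong P\times V$ of Lemma \ref{tube} the map $\sigma$ depends only on the second factor. A vector field on $P$, extended to the product and cut off, therefore belongs to $\Xi(\F)$. So $\Xi(\F)$ spans the tangent spaces of the leaves.

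By Lemma \ref{tube} every normal vector of $Q_s$ has the form $\zeta=\xi_w(x)$ with $w\in\bar\Delta$. For small $t\ge0$ the geodesic $\exp t\zeta=\psi(x,\exp_stw)$ has $\exp_stw\in\bar C$, so it is orthogonal to the leaves by Lemma \ref{develop}(3). The same applies to $-\zeta$. Hence the set of times at which a given geodesic is orthogonal to the leaves is open. It is also closed, being the set of times at which the geodesic is orthogonal to all fields in $\Xi(\F)$. Thus $\F$ is a singular Riemannian foliation.

The immersion $\psi^x$ meets every leaf, and it is a section of $Q_s$ for each $s\in C$. Let $s\in\Sigma$ be arbitrary. The set of $w\in T_s\Sigma$ with $\exp_sw\in C$ is open and nonempty. For such $w$ the geodesic $\psi(x,\exp_stw)$ is orthogonal to the leaves at $t=1$, hence at $t=0$. So $d\psi^x(T_s\Sigma)$ is orthogonal to the leaf through $\psi(x,s)$, and $\F$ is polar.

Finally, $\varphi:M\to Q_o$ is a local isometry from a complete manifold, hence a covering. The fields $\xi_w$, $w\in T_o\Sigma$, are globally defined on $Q_o\cong\bar M$, so the normal holonomy is trivial. By Theorem \ref{converse} the leaves are the sets $M_v$.
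\end{proof}

\section{Uniqueness of Sections}
\subsection{Constant Rank}
We return to $\psi:\tilde M\times\Sigma\to N$ and drop the assumption on the chambers. As in the blow-up of \cite{boualem,toeben}, we lift $\psi$ to the Grassmann bundle:
$$\hat\psi:\tilde M\times\Sigma\to G_k(TN),\qquad\hat\psi(x,s)=d\psi^x(T_s\Sigma).$$
This is an immersion, because a vector in the kernel of $d\hat\psi$ lies in $K$ and in $\ker L_u$. Let $Z=\{m>0\}$ be the critical set of $\psi$, and consider the condition
\begin{equation}\tag{U}
z,z'\notin Z\text{ and }\psi(z)=\psi(z')\quad\Longrightarrow\quad\hat\psi(z)=\hat\psi(z').
\end{equation}

\begin{lemma}\label{U}
Each of the conditions {\rm(i)} and {\rm(ii)} implies {\rm(U)}.
\end{lemma}
\begin{proof}
Suppose (U) fails. Two local inverses of $\psi$ then give two foliations of a small open subset of $N$ by pieces of sections, with different tangent spaces everywhere. Take a local vector field tangent to the first foliation and nowhere tangent to the second. By the theorems of Sard and Fubini it has an integral curve almost all of whose points are regular values of $\eta$. Under (i), the plaques of the second foliation through these points all lie in the section containing the curve. Their union has positive $(k+1)$-dimensional Hausdorff measure, which is absurd.

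The two orthogonal foliations also have different tangent spaces, and their plaques lie in sets $M_v$. Take a curve in a plaque of the first that is nowhere tangent to the second. Under (ii), the plaques of the second through this curve lie in one set $M_v$. They sweep out a $(d+1)$-manifold, whereas $M_v$ is a smooth image of a $d$-manifold.
\end{proof}

\begin{prop}\label{rank}
If {\rm(U)} holds, then $m(x,s)$ does not depend on $x$. Thus $M$ is equifocal.
\end{prop}

Step 2 of the proof follows Warner's analysis of regular conjugate points \cite{warner}; see \cite{hebda} for focal points. The idea of Steps 3 and 4 is that a focal distance which varied with $x$ would make the sections meet the focal manifold obliquely, and then sections from opposite sides would cross.

\begin{proof}
We show by induction on $m$ that $m(x_0,s_0)=m$ implies $m(x,s_0)=m$ for all $x$ near $x_0$. Since $\tilde M$ is connected, this suffices. The case $m=0$ is clear, so let $m\ge1$.

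\emph{Step 1: Reduction to simple points.}
Let $z_0=(x_0,s_0)$ have multiplicity $m$, and let $u$ be radial at $s_0$. Choose coordinates $(h,t)$ centered at $s_0$ with $\partial_t=u$ at $s_0$. For a large constant $\lambda$ the map $X\mapsto\nabla_tJ_X+\lambda J_X$ is an isomorphism onto $I\oplus W$ at $z_0$, hence near $z_0$. So the form
$$\beta(X,Y)=\ip{\nabla_tJ_X+\lambda J_X}{J_Y},$$
which is symmetric by \eqref{sym}, has kernel $K$. At $z_0$ we have $\partial_t\beta(X,X)=|L_uX|^2$ for $X\in K$.

Trivialize $T\tilde M$ near $x_0$ and take the Schur complement of the block of $\beta$ on a complement of $K(z_0)$. This is a smooth symmetric $m\times m$ matrix $\beta'$ of nullity $m(x,h,t)$, with $\beta'(z_0)=0$ and $\partial_t\beta'>0$ near $z_0$. Its ordered eigenvalues are strictly increasing in $t$. So on a connected box $O\times D\times(-\eps,\eps)$ about $z_0$ there are continuous functions $t_1\le\dots\le t_m$ of $(x,h)$ with
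$$m(x,h,t)=\#\{j\mid t_j(x,h)=t\}.$$

Where $t_1<t_m$, all multiplicities are less than $m$, so by induction the $t_j$ are locally constant in $x$. As $O$ is connected, for each $h\in D$ one of two cases occurs: either all $t_j(\cdot,h)$ are constant and $t_1<t_m$, or $t_1(\cdot,h)\equiv t_m(\cdot,h)$. Let $D_0$ be the interior of the set of $h$ of the second kind.

Call a point of multiplicity $m$ \emph{simple} if only the multiplicities $0$ and $m$ occur near it. A point of $Z$ in the box is simple exactly if $h\in D_0$. Near such a point $Z=\{\operatorname{tr}\beta'=0\}$ is a smooth hypersurface transversal to $\partial_t$. Since $D_0$ does not depend on $x$, and such a box exists about every point of multiplicity $m$, we obtain:
\begin{equation}\label{limit}
\text{if $(x_i,s)$ is simple, $x_i\to x$ and $m(x,s)=m$, then $(x,s)$ is simple.}
\end{equation}

We will show that $T_x\tilde M\subset TZ$ at simple points. Then the $t_j$ are independent of $x$ also for $h\in D_0$, hence for a dense set of $h$, hence for all $h$. This will complete the induction. From now on $z_0$ is simple.

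\emph{Step 2: $K\subset TZ$ at simple points.}
For $X\in K$ and any tangent vector $Y$ of $\tilde M\times\Sigma$ let $H(X,Y)$ be the $W$-component of the symmetric tensor $\nabla d\psi(X,Y)$. It vanishes for $Y\in TZ$, because $K$ is a smooth bundle along $Z$. Also $H(X,u)=L_uX$. So $H(X,Y)=\ell(Y)L_uX$ for a linear form $\ell$ with kernel $TZ$, and by symmetry
$$\ell(Y)L_uX=\ell(X)L_uY\qquad(X,Y\in K).$$
If $\ell(X)\neq0$ for some $X\in K$, then $m=1$ and $H(X,X)\ne0$. So $\psi$ has a fold: in suitable coordinates it is $(y,t)\mapsto(y,t^2)$. By (U), $\hat\psi(y,t)=\hat\psi(y,-t)$. This is impossible for an immersion.

\emph{Step 3: The fibre through $z_0$ covers a sphere.}
By Step 2 the restriction of $\psi$ to the manifold of simple points has constant rank, with kernel $K$. Let $F\subset\tilde M\times\{s_0\}$ be the component of its fibre through $z_0$, and let $p=\psi(z_0)$. Near each point of $F$ the map $\psi|Z$ is a submersion onto a submanifold $S$ of codimension $m+1$. The projection $Z\to\Sigma$ factors locally as $\rho\circ\psi$ with a smooth map $\rho:S\to\Sigma$. The germs of $S$ and $\rho$ at $p$ are constant along $F$.

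Extend $u$ to a vector field near $s_0$ and put $\Phi(x,s)=\xi_{u(s)}(x)\in TN$. Since $L_u$ is injective, $\Phi$ is an immersion at every point $(x,s_0)$. For $(X,w)\in TZ$ and $v=d\psi(X,w)$ we have $\ip{\Phi}{v}=\ip{u}{w}=\ip{u}{d\rho(v)}$. So near each point of $F$ the map $\Phi$ sends $Z$ into
$$\Lambda=\{\zeta\in TN|_S\ \mid\ \zeta^\top=d\rho^*u,\ |\zeta|=|u|\},$$
where $\zeta^\top$ is the component tangent to $S$. As $u\notin TZ$ and $K\subset TZ$, we have $\Phi(z_0)\notin T_pS$. After shrinking $S$, the set $\Lambda$ is therefore a bundle of $m$-spheres over $S$, and no vector of $\Lambda$ is tangent to $S$. Since $\dim\Lambda=\dim Z$, the maps $\Phi:Z\to\Lambda$ and $\Phi:F\to\Lambda_p$ are local diffeomorphisms along $F$.

A path in $F$, defined on $[0,1)$, whose image in $\Lambda_p$ has finite length converges by \eqref{est} to a point $z=(x,s_0)$. By continuity the image of the immersion $d\Phi$ at $z$ contains $T_{\Phi(z)}\Lambda$. Hence the image of $d\psi$ at $z$ contains $T_pS$. It also contains $\Phi(z)\notin T_pS$. So $m(z)\le m$, and equality holds by semicontinuity. By \eqref{limit} $z$ is simple, and thus $z\in F$. It follows that $F\to\Lambda_p$ is a covering, in particular onto.

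Write $\Phi(z_0)=a+b$ with $a\in T_pS$ and $0\ne b\in\nu_pS$. We have shown that there is $z_1\in F$ with $\Phi(z_1)=a-b$.

\emph{Step 4: Comparing the sections at $z_0$ and $z_1$.}
Near $z_i$ use coordinates $(z,t)\in Z\times\RR$ given by the flow of $u$. Identify a neighborhood of $p$ with an open subset of $\nu S$ by the exponential map. Then $\psi(z,t)=t\,g(z,t)$, where $g$ is a smooth map into $\nu S$ and $g(z,0)\ne0$ is the normal component of $\Phi(z)$. Since $\Phi:Z\to\Lambda$ is a local diffeomorphism, so is
$$(z,t)\mapsto\big(g/|g|,\,t|g|\big)\in\nu^1S\times\RR$$
at $z_0$ and at $z_1$. Its values at these points are $(b/|b|,0)$ and $(-b/|b|,0)$. So for small $\delta>0$ the point $\exp_p\delta b$ has a preimage near $z_0$ with $t>0$ and a preimage near $z_1$ with $t<0$. They lie outside $Z$ and converge to $z_0$ and $z_1$ as $\delta\to0$. Now (U) gives $\hat\psi(z_0)=\hat\psi(z_1)$.

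This plane contains $a+b$ and $a-b$, so $b=\xi_w(x_0)$ for some nonzero $w\in T_{s_0}\Sigma$. For all $(X,w')\in T_{z_0}Z$ we get $\ip{w}{w'}=\ip{b}{d\psi(X,w')}=0$. Since $T_{z_0}Z$ is a hyperplane, it equals $T_{x_0}\tilde M\oplus w^\perp$. In particular it contains $T_{x_0}\tilde M$.
\end{proof}

\subsection{Descent from the Universal Cover}
\begin{proof}[Proof of Theorem B and Corollary C]
Suppose first that $M$ is equifocal. A lift $\tilde M\to\tilde N$ is equifocal as well, so by Theorem A it gives rise to a polar foliation $\tilde\F$.

If the deck transformations permute the leaves of $\tilde\F$, then the images of the leaves partition $N$. These images are the sets $M_v$. Each is the quotient of a leaf by its stabilizer, hence an injectively immersed submanifold. Fields in $\Xi(\tilde\F)$ with small support push down to fields tangent to the $M_v$. The condition on orthogonal geodesics and the sections pass to the quotient. So (iii) holds.

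Now assume (i) or (ii). By Lemma \ref{U} and Proposition \ref{rank}, (U) holds and $M$ is equifocal. Let $\tilde\psi$ be the lift of $\psi$, and let $\Omega=\tilde\psi(\tilde M\times C)$ be the union of the regular leaves of $\tilde\F$. It is open and dense in $\tilde N$. Let $\gamma$ be a deck transformation and $Y\in\Xi(\tilde\F)$. By (U), $d\gamma$ preserves the normal spaces of the leaves at all points of $\Omega\cap\gamma^{-1}\Omega$. So $\gamma_*Y$ is tangent to the leaves on a dense subset of $\Omega$. By continuity $\gamma_*Y$ is orthogonal to $d\tilde\psi^x(T_s\Sigma)$ for all $x\in\tilde M$ and $s\in\bar C$. By Lemma \ref{tube} these planes exhaust the normal vectors of all leaves. Hence $\gamma_*Y\in\Xi(\tilde\F)$. The leaves are the orbits of the flows of $\Xi(\tilde\F)$, so $\gamma$ permutes them. By the previous paragraph (iii) holds.

Clearly (iii) implies (ii), and together with the above this proves Corollary C. Finally assume (iii), and let $p=\eta(v)$ be a regular value. Then $\eta\circ v'$ is an immersion near the footpoint of $v$, so the leaf $M_v$ is regular. Every section through $p$ has tangent space $\nu_pM_v$ there. A complete totally geodesic submanifold is determined by one tangent space, so (i) holds.
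\end{proof}

\end{document}
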